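# A short proof of posterior inconsistency for the variance in the Gaussian sequence model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finocchio and Schmidt-Hieber proved that, in the Gaussian sequence model with a fraction of known means, the posterior of the variance is inconsistent under every proper i.i.d. prior on the unknown means. We prove this with one monotonicity inequality and one bounded-convergence limit. The proof needs no smoothness of the prior on the variance, and it gives an exponential bound for every sample size. We also give a short proof of their companion theorem on the limiting shape of the posterior under a hierarchical Gaussian prior, and remove its logarithmic losses.

## 1. The known result and what is new

Fix $0\le\alpha<1$, and put $n_1=\lfloor n\alpha\rfloor$ and $n_2=n-n_1$. We observe $X=(Y,Z)$ with independent coordinates
$$
Y_i\sim N(0,\sigma_0^2)\quad(i\le n_1),\qquad Z_i\sim N(\mu_i^0,\sigma_0^2)\quad (i\le n_2).
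$$
Write $E_0$ for expectation under this law. For $\alpha=1/2$ and even $n$, this is a reparametrization of the Neyman–Scott problem [5].

Give $\sigma^2$ a proper prior $\pi$ on $(0,\infty)$. Independently, let the means be i.i.d. from a probability measure $\nu$ on $\mathbb R$. The posterior of $\sigma^2$ is
$$
\Pi(I\mid X)=\frac{\int_I L\,d\pi}{\int L\,d\pi},\qquad
L(\sigma^2)=\sigma^{-n}e^{-\|Y\|^2/(2\sigma^2)}\prod_{i=1}^{n_2}\int e^{-(Z_i-u)^2/(2\sigma^2)}\,\nu(du).
$$
The denominator is positive. It is almost surely finite, because it is a constant multiple of a Lebesgue probability density evaluated at $X$.

The main theorem of Finocchio and Schmidt-Hieber is the following.

> **Theorem** ([3, Theorem 4.2]). Suppose that $\pi$ has a positive, continuously differentiable density. For all sufficiently large $\sigma_0^2$ there is a mean vector $\mu_0$ such that
> $$E_0\,\Pi\big(|\sigma^2/\sigma_0^2-1|\le \tfrac12\ \big|\ X\big)\to0\qquad(n\to\infty).$$

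No condition is imposed on $\nu$, and the true means can be chosen equal and independent of $n$.

The proof in [3] is the only earlier one I know. It first expresses the derivative of the log-posterior through the conditional posterior of the means. It then proves a shrinkage estimate for that conditional posterior, splitting into cases by the sizes of the observation and of the mean. A concentration step turns this into a lower bound on the derivative over a whole interval, which is finally integrated.

The proof below uses none of these steps and gives a stronger statement.

**Theorem 1.** *Let $\nu$ be any probability measure on $\mathbb R$. Let $\pi$ be any probability measure on $(0,\infty)$ that gives positive mass to every nonempty open interval. Fix $0<a<b$ and $c>0$, and define $t>0$ by*
$$
t^2=\frac{4b+2}{1-\alpha}\Big(c+\frac12\log\frac{3b}{a}\Big).
$$
*There is $\sigma_*=\sigma_*(\nu,\alpha,a,b,c)$ such that, if $\sigma_0\ge\sigma_*$ and $\mu_i^0=t\sigma_0$ for all $i$, then*
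$$
E_0\,\Pi\big(a\le\sigma^2/\sigma_0^2\le b\ \big|\ X\big)\le \frac{e^{-cn}}{\pi([2b\sigma_0^2,\,3b\sigma_0^2])}\qquad\text{for every }n\ge1 .
$$

Taking $a=1/2$ and $b=3/2$ gives the theorem of [3] in full, again with equal means independent of $n$. In addition, the interval $[a,b]$ and the exponential rate $c$ are arbitrary, $\pi$ need not have a density, and the signal-to-noise ratio $t$ does not depend on either prior.

From [3] I keep the idea of taking a large variance and large equal means. Bounding the Bayes denominator by its integral over one set of positive prior mass is standard, as in Schwartz [6]. The simplification comes from two observations:

- Apart from the factor $\sigma^{-n}$, the likelihood $L$ is nondecreasing in $\sigma^2$. Comparing two intervals therefore reduces to comparing two points.
- Measured in units of $\sigma_0$, every proper prior $\nu$ tends to a point mass at zero as $\sigma_0\to\infty$. Its tails therefore need no analysis.

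Section 2 is the entire proof of Theorem 1. Section 3 is an optional calculation of an explicit threshold for $\sigma_0$. Section 4 independently treats the companion theorem of [3]. No proof relies on a cited result.

## 2. Proof of Theorem 1

The variables $W_i=Z_i/\sigma_0$ are i.i.d. $N(t,1)$. Put
$$
g(v,w)=\int e^{-(w-u/\sigma_0)^2/(2v)}\,\nu(du),\qquad R(w)=\frac{g(b,w)}{g(2b,w)},\qquad \rho=E_0R(W_1).
$$
Since $g$ is positive and nondecreasing in $v$, we have $0<R\le1$. In the product
$$
L(\sigma_0^2v)=\sigma_0^{-n}\,v^{-n/2}\,e^{-\|Y\|^2/(2\sigma_0^2v)}\prod_{i=1}^{n_2}g(v,W_i),
$$
every factor except $v^{-n/2}$ is nondecreasing in $v$. So, with $I=[a\sigma_0^2,b\sigma_0^2]$ and $J=[2b\sigma_0^2,3b\sigma_0^2]$,
$$
\Pi(I\mid X)\le\frac{\sup_I L}{\pi(J)\,\inf_J L}\le\frac{(3b/a)^{n/2}}{\pi(J)}\prod_{i=1}^{n_2}R(W_i).
$$
Take expectations, using independence, $\rho\le1$ and $n_2\ge(1-\alpha)n$:
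$$
E_0\,\Pi(I\mid X)\le\frac{1}{\pi(J)}\Big(\sqrt{3b/a}\;\rho^{\,1-\alpha}\Big)^n. \tag{1}
$$

The number $\rho$ does not depend on $n$, and the law of $W_1$ does not depend on $\sigma_0$. Let $\sigma_0\to\infty$. Bounded convergence gives $g(v,w)\to e^{-w^2/(2v)}$, so $R(w)\to e^{-w^2/(4b)}$ for each $w$. Since $R\le1$, it follows that
$$
\rho\ \longrightarrow\ E_0\,e^{-W_1^2/(4b)}=\sqrt{\frac{2b}{2b+1}}\;e^{-t^2/(4b+2)}<e^{-t^2/(4b+2)}.
$$
Thus $\rho\le e^{-t^2/(4b+2)}$ for all large $\sigma_0$. By the choice of $t$, the bracket in (1) is then at most $e^{-c}$. $\qquad\blacksquare$

## 3. An explicit threshold

The theorem in [3] says only "sufficiently large $\sigma_0^2$". Its proof uses the explicit condition
$$
Q:=\frac{\nu(|u|>\sigma_0)}{\nu(|u|\le\sigma_0)}\le\exp\Big(-48\Big(17+2e^2+\frac{24}{1-\alpha}\Big)\Big).
$$
Inequality (1), which holds for every $t$, shows that the weaker condition
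$$
Q\le\exp\Big(-16-\frac{30}{1-\alpha}\Big) \tag{2}
$$
is enough.

Take $a=1/2$ and $b=3/2$. For $|u|\le\sigma_0$ we have
$$
w^2/2-1\le(w-u/\sigma_0)^2\le2w^2+2.
$$
Split the numerator of $R(w)=g(3/2,w)/g(3,w)$ at $|u|=\sigma_0$. The inner part is at most $e^{1/6-w^2/12}g(3,w)$. The outer part is at most $\nu(|u|>\sigma_0)$, while $g(3,w)\ge\nu(|u|\le\sigma_0)\,e^{-(1+w^2)/3}$. Hence
$$
R(w)\le e^{1/6-w^2/12}+Q\,e^{(1+w^2)/3}.
$$
Since $E_0e^{-W_1^2/12}\le e^{-t^2/14}$ and $E_0e^{W_1^2/3}=\sqrt3\,e^{t^2}$, we get
$$
\rho\le1.2\,e^{-t^2/14}+2.5\,Q\,e^{t^2}.
$$
Put $\kappa=2/(1-\alpha)$ and take $t^2=14(\kappa+1)$. Condition (2) says that $Q\le e^{-15\kappa-16}$, so
$$
\rho\le(1.2e^{-1}+2.5e^{-2})\,e^{-\kappa}<e^{-\kappa}.
$$
The right side of (1) is then at most $(3e^{-2})^n/\pi(J)$, which tends to zero.

## 4. The companion theorem for the hierarchical prior

Now let $0<\alpha<1$. Draw $\sigma^2$ and $\theta^2$ independently from probability densities $\pi$ and $\gamma$. Given these, draw the means i.i.d. from $N(0,\theta^2)$. Again let $\Pi(\cdot\mid X)$ be the marginal posterior of $v=\sigma^2$. Write
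$$
s=\sigma_0^2,\qquad m=\frac{\|\mu_0\|^2}{n_2},\qquad A=\frac{\|Y\|^2}{n_1},\qquad B=\frac{\|Z\|^2}{n_2},
$$
$$
\tau_1=s\sqrt{2/n_1},\qquad \tau_2=(s+m)\sqrt{2/n_2}.
$$
Following [3], let $\Pi_\infty$ and $\widetilde\Pi_\infty$ be the laws on $v>0$ with densities proportional to
$$
e^{-(v-A)^2/(2\tau_1^2)}\Big[1-\Phi\Big(\frac{v-B}{\tau_2}\Big)\Big]
\qquad\text{and}\qquad e^{-(v-A)^2/(2\tau_1^2)},
$$
respectively. Here $\Phi$ is the standard normal distribution function. We normalize total variation distance to lie in $[0,1]$.

**Theorem 2.** *Let the densities $\pi,\gamma:[0,\infty)\to(0,\infty)$ be bounded and continuous. Let $K\subset(0,\infty)$ be compact and let $M<\infty$. The following hold as $n\to\infty$, uniformly over all parameters with $s\in K$ and $m\le M$.*

1. *$E_0\|\Pi(\cdot\mid X)-\Pi_\infty\|_{\rm TV}\to0$.*
2. *$E_0\|\Pi(\cdot\mid X)-\widetilde\Pi_\infty\|_{\rm TV}\to0$ under the further restriction $m\ge\varepsilon_n$, for any sequence with $\sqrt n\,\varepsilon_n\to\infty$.*
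3. *$E_0\,\Pi(|\sigma^2/\sigma_0^2-1|\ge M_n/\sqrt n\mid X)\to0$ for any sequence $M_n\to\infty$.*

A uniformly continuous probability density is bounded, so this contains Theorem 5.2 and Corollary 5.3 of [3]. There, each true mean lies in a fixed compact set, part 2 requires $\min_i|\mu_i^0|\gg(\log n/n)^{1/4}$, and part 3 has $M_n$ of order $\sqrt{\log n}$.

The proof in [3] localizes both parameters and passes through several intermediate distributions. We instead find one integrable envelope for the rescaled posterior. Proving $L^1$ convergence of an unnormalized posterior is the classical route to Bernstein–von Mises theorems [4, Chapter 1]. The coordinates $(\sigma^2,\sigma^2+\theta^2)$ are classical for variance components [2, Chapter 5]. Truncated Gaussian posterior limits at a fixed boundary point are studied in general by Bochkina and Green [1].

### Proof of Theorem 2

**Reduction to deterministic sequences.** The statistics $A$ and $B$ have means $s$ and $s+m$. Their variances are $2s^2/n_1$ and $(2s^2+4sm)/n_2$. By Chebyshev's inequality, the event
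$$
|A-s|\le D/\sqrt n,\qquad |B-s-m|\le D/\sqrt n \tag{3}
$$
fails with probability $O(D^{-2})$, uniformly in the parameters and in large $n$.

The three quantities under $E_0$ lie in $[0,1]$ and depend only on $(n,s,m,A,B)$. It therefore suffices to fix $D$ and show that they tend to zero along every deterministic sequence $(s,m,A,B)$ satisfying (3) and the parameter restrictions. Their suprema over (3) then tend to zero, and we let $D\to\infty$ afterwards.

Fix such a sequence and take $n$ large. There is a constant $\Lambda$ such that $\Lambda^{-1}\le\sqrt n\,\tau_j\le\Lambda$ for $j=1,2$.

**Coordinates.** Put $w=\sigma^2+\theta^2$. After the means are integrated out, the $Z_i$ are i.i.d. $N(0,w)$ in the Bayesian model. So the posterior density of $(v,w)$ on $\{0<v<w\}$ is proportional to
$$
k_{n_1}(v/A)\,k_{n_2}(w/B)\,\pi(v)\,\gamma(w-v),
$$
where $k_N(q)=e^{-N\psi(q)/2}$ and $\psi(q)=\log q+1/q-1$.

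Substitute $v=A+\tau_1x$ and $w=B+\tau_2y$. Define
$$
f_n(x,y)=k_{n_1}(v/A)\,k_{n_2}(w/B)\,\frac{\pi(v)\,\gamma(|w-v|)}{\pi(s)\,\gamma(m)}
$$
when $v,w>0$, and $f_n=0$ otherwise. Also put
$$
f(x,y)=e^{-(x^2+y^2)/2},\qquad C_n=\{(x,y):0<v<w\}.
$$
Integrating over $y$ shows that $\Pi(\cdot\mid X)$, $\Pi_\infty$ and $\widetilde\Pi_\infty$ are the laws of $v$ under the densities proportional to
$$
f_n\mathbf 1_{C_n},\qquad f\,\mathbf 1_{C_n},\qquad f\,\mathbf 1_{\{v>0\}}, \tag{4}
$$
respectively.

**Convergence of $f_n$ to $f$ in $L^1(\mathbb R^2)$.** Fix $(x,y)$. By (3), $s/A\to1$ and $(s+m)/B\to1$. Since $\psi(1+h)=h^2/2+O(|h|^3)$, the product of the two $k$ factors tends to $f(x,y)$. Also $v-s\to0$ and $|w-v|-m\to0$. The prior ratio thus tends to $1$, because $\pi$ and $\gamma$ are uniformly continuous and bounded away from zero on compact sets. Hence $f_n\to f$ pointwise.

For an envelope, use
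$$
\psi(q)\ge\tfrac14\log\big(1+(q-1)^2\big)\qquad(q>0).
$$
Indeed, the difference of the two sides vanishes at $q=1$, and its derivative is
$$
\frac{(q-1)(q-2)^2}{2q^2\,(1+(q-1)^2)},
$$
which is nonpositive for $q<1$ and nonnegative for $q>1$. For $N\ge8$, Bernoulli's inequality now gives
$$
k_N(q)\le\big(1+(q-1)^2\big)^{-N/8}\le\frac1{1+N(q-1)^2/8}.
$$
The prior ratio is bounded, and eventually $s/A\ge\frac12$ and $(s+m)/B\ge\frac12$. So, for a constant $C$,
$$
f_n(x,y)\le\frac{C}{(1+x^2/16)(1+y^2/16)}. \tag{5}
$$
Dominated convergence yields $\|f_n-f\|_1\to0$.

**The sets $C_n$ keep positive mass.** By (3),
$$
\sqrt n\,(w-v)\ \ge\ \sqrt n\,m-2D+\sqrt n\,\tau_2\,y-\sqrt n\,\tau_1\,x. \tag{6}
$$
Thus $C_n$ contains the fixed square $[0,1]\times[H,H+1]$, where $H=\Lambda(2D+\Lambda+1)$. It follows that $\int_{C_n}f$ is bounded away from zero. By the $L^1$ convergence, so is $\int_{C_n}f_n$.

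**Conclusion.** For nonnegative integrable functions $p,q$ with positive integrals, the triangle inequality gives
$$
\Big\|\frac p{\int p}-\frac q{\int q}\Big\|_1\le\frac{2\|p-q\|_1}{\int q}. \tag{7}
$$
Taking marginals does not increase total variation distance. Applying (7) to the first two functions in (4) proves part 1.

If $\sqrt n\,m\to\infty$, then (6) and $v-s\to0$ show that both indicators in (4) tend to $1$ pointwise. All three functions in (4) then converge to $f$ in $L^1$, and (7) proves part 2.

Finally, the posterior density of $(x,y)$ is at most a constant multiple of the integrable function in (5). Since $|v-s|\le(D+\Lambda|x|)/\sqrt n$, the event in part 3 forces
$$
|x|\ge(M_n\min K-D)/\Lambda\to\infty.
$$
Its posterior probability therefore tends to zero. $\qquad\blacksquare$
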